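# Longitudinal smoothness and $C^*$-algebras for singular subalgebroids of arbitrary Lie algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tribouillard and Zambon attached a topological groupoid and a $*$-algebra to every singular subalgebroid of the Lie algebroid of a local Lie groupoid. The source fibres of their groupoid need not be manifolds, and the completion of the $*$-algebra was left open. We prove that the groupoid becomes longitudinally smooth once topologically indistinguishable arrows are identified, and we determine exactly when no identification is needed. Every $*$-representation is bounded by $L^1$-norms computed on this quotient. This yields full and reduced $C^*$-algebras, and an analytic index for every Lie algebroid. Examples show that the quotient cannot be avoided and that the completion need not be faithful.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Smoothness along the leaves. 4. The $C^*$-algebras. 5. Morphisms and restrictions. 6. Examples.

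## 1 Introduction

The holonomy groupoid of a foliation is the space on which longitudinal analysis takes place. Its source fibres are manifolds, their $L^2$-spaces carry the regular representations, and these define the reduced $C^*$-algebra. The same picture holds for singular foliations, and for singular subalgebroids of an integrable Lie algebroid.

Tribouillard and Zambon [TZ] removed the integrability assumption from the construction of the groupoid. The price is that a source fibre can be as bad as $\mathbb R/\mathbb Q$. This paper restores smooth source fibres and $C^*$-algebras with no extra hypothesis, and measures what is lost in doing so.

### Background: holonomy groupoids and their $C^*$-algebras

**Singular foliations.** Androulidakis and Skandalis [AS] built the holonomy groupoid of a singular foliation and its full $C^*$-algebra. They also associated regular representations with any longitudinally smooth quotient of the groupoid. Androulidakis and Zambon [AZ1] reduced the smoothness of a source fibre to the discreteness of a group, and Debord [Deb] proved that this group is always discrete.

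**Integrable Lie algebroids.** A singular subalgebroid of a Lie algebroid $A$ is an involutive, locally finitely generated submodule $\mathcal B\subset\Gamma_c(A)$. When $A$ is integrated by a Lie groupoid, the holonomy groupoid and its convolution algebra are constructed in [Zam], and the groupoid is again longitudinally smooth (see [AZ2]).

**Arbitrary Lie algebroids.** Every Lie algebroid is integrated by a local Lie groupoid $G$ [CF]. The associative completion $AC(G)$ is a topological groupoid, which is not smooth in general [FM].

**Theorem** ([TZ]). *Each singular subalgebroid $\mathcal B\subset\Gamma_c(A_G)$ has a holonomy groupoid $H(\mathcal B,G)$, which is a topological groupoid mapping to $AC(G)$. It is functorial in $(\mathcal B,G)$, and it agrees with the groupoid of [Zam] when $AC(G)$ is a Lie groupoid.*

The same paper defines a $*$-algebra $\mathcal A$. Its Remark 3.14 explains that the lack of smooth source fibres obstructs the usual completion procedure, and leaves the problem open.

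### Main results: the Kolmogorov quotient

Write $H=H(\mathcal B,G)$. Let $\bar H$ be its **Kolmogorov quotient**, in which two arrows are identified when they have the same neighbourhoods.

The spaces $\mathcal B_x=\mathcal B/I_x\mathcal B$ form a transitive Lie algebroid $\mathcal B_L$ over each leaf $L$. Let $\mathfrak g_x$ be its isotropy Lie algebra at $x$, and let $K_x$ be the simply connected Lie group of $\mathfrak g_x$. Our main result collects Propositions 3.5, 3.7 and 5.1, Theorems 3.6, 4.5 and 4.6, and Remark 4.7.

**Theorem.** *Let $G$ be any local Lie groupoid and $\mathcal B\subset\Gamma_c(A_G)$ any singular subalgebroid.*

1. *The identity component of the isotropy group $H_x^x$ is $K_x/\Gamma_x$ for a central subgroup $\Gamma_x$. Let $\mathfrak n_x$ be the Lie algebra of the closure of $\Gamma_x$.*
2. *$\bar H$ is a longitudinally smooth topological groupoid, and it is the largest such quotient of $H$. Over a leaf $L$ it is a Hausdorff Lie groupoid integrating $\mathcal B_L/\mathfrak n_L$.*
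3. *$H$ itself is smooth along the leaf $L$ through $x$ if and only if $\Gamma_x$ is closed. In that case it integrates $\mathcal B_L$ if and only if $\Gamma_x$ is discrete.*
4. *Each $a\in\mathcal A$ induces a density $\bar a_x$ on every source fibre $\bar H_x$, and every $*$-representation $\pi$ of $\mathcal A$ satisfies*
$$\|\pi(a)\|^2\le \sup_x\|\bar a_x\|_{1}\cdot\sup_x\|\overline{(a^*)}_x\|_{1}.$$
*Hence $\mathcal A$ has an enveloping $C^*$-algebra $C^*(\mathcal B,G)$, and a reduced completion $C^*_r(\mathcal B,G)$ acting on the spaces $L^2(\bar H_x)$. The maps from $\mathcal A$ to these two algebras have the same kernel, namely $\{a\mid \bar a_x=0\text{ for all }x\}$.*
5. *$\bar H$ and $C^*(\mathcal B,G)$ are functorial. If $AC(G)$ is a Lie groupoid, then $\bar H=H$ and the completions are those given by the procedure of [AS].*

Item 4 says that passing to $\bar H$ discards nothing that a Hilbert space representation can detect. As an application, Theorem 5.3 constructs an analytic index
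$$K^0(A_G^*)\to K_0\big(C^*(\Gamma_c(A_G),G)\big),$$
whether or not $A_G$ is integrable.

The natural stronger statements are false. The groupoid $H$ can fail to be longitudinally smooth even when $A_G$ is integrable over each of its leaves. Also, $\Gamma_x$ can be closed without being discrete, unlike the monodromy groups of [CF], which are countable (Example 6.2). The completion need not be faithful: in Example 6.1, faithfulness depends on a Diophantine condition. We do not treat the disintegration of representations carried out for foliations in [AS, §5].

Several ideas are borrowed. Our charts are the local subductions of [AZ2], and their rigidity resembles that of Villatoro's quasi-étale charts [Vil]. The passage to closures follows Molino's theory of transversally complete foliations [Mol]. Proposition 4.2 adapts an automatic continuity argument for positive functionals [Sha, NW]. Proposition 4.3 is modelled on Renault's bound for continuous representations [Ren] (see also [BHM]). The main new step in item 4 is the averaging in §4.3. A different longitudinally smooth groupoid of a Lie algebroid, obtained by dividing out all strongly central elements, appears in [JV].

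Section 2 recalls the construction of $H$ and introduces charts. Section 3 proves items 1–3, and Section 4 proves item 4. Section 5 treats functoriality, restrictions and the index. Section 6 contains the examples.

**Notation:** Manifolds are second countable. They are Hausdorff, with the possible exception of $G$ and its fibre powers; the source fibres of $G$ are Hausdorff. We write $A=A_G$ and $\rho$ for its anchor. For a space $U$ with source and target maps, $U_x=s^{-1}(x)$, $U^y=t^{-1}(y)$ and $U_x^y=U_x\cap U^y$. Lie brackets are defined by right-invariant vector fields.

## 2 Preliminaries

### 2.1 Local Lie groupoids and the holonomy groupoid

We keep the standing assumptions of [TZ, §2.1]. Inversion $i$ is defined on all of $G$. The open domain of multiplication contains all pairs $(g,1)$, $(1,g)$ and $(g,g^{-1})$. Moreover, $G$ is $s$-connected, bi-regular and $3$-associative, with products connected to the axes.

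A **word** is an element of $G^{(n)}=\{(g_1,\dots,g_n)\mid s(g_j)=t(g_{j+1})\}$. The contraction $m_k$ multiplies the entries $k$ and $k+1$ when this is possible. Contractions generate an equivalence relation $\approx$, whose quotient is $AC(G)$. An **associator** at $y$ is an element $g\in G$ with $g\approx 1_y$.

For $\alpha\in\Gamma(A)$ and $j\ge2$, put
$$\vec\alpha^{(1)}=(\vec\alpha,0,\dots,0),\qquad \vec\alpha^{(j)}=(0,\dots,0,i_*\vec\alpha,\vec\alpha,0,\dots,0),$$
with $\vec\alpha$ in position $j$. These vector fields identify $\ker d_gs\subset T_gG^{(n)}$ with $\bigoplus_jA_{t(g_j)}$. By the proof of [TZ, Proposition 2.26],
$$dm_k(\vec\alpha^{(j)})=\begin{cases}\vec\alpha^{(j)}&j\le k,\\ 0&j=k+1,\\ \vec\alpha^{(j-1)}&j>k+1.\end{cases}\tag{1}$$

A **bisubmersion** is a smooth map $\varphi\colon U\to G^{(n)}$ with the following properties.

- The maps $s\varphi$ and $t\varphi$ are submersions.
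- Every $\vec\alpha^{(j)}$ with $\alpha\in\mathcal B$ lifts to a vector field on $U$.
- A vector field $X$ on $U$ is tangent to the source fibres if and only if $d\varphi(X)$ is locally a $C^\infty(U)$-combination of such $\vec\alpha^{(j)}\circ\varphi$.
- The last two conditions also hold for left-invariant extensions and target fibres.

If $\alpha_1,\dots,\alpha_d\in\mathcal B$ span $\mathcal B_x$, then they generate $\mathcal B$ near $x$. The time-one flow $(\lambda,y)\mapsto\Phi_1^{\sum\lambda_i\vec\alpha_i}(1_y)$ is then a bisubmersion near $(0,x)$, called a **path-holonomy bisubmersion**. Choose countably many of these whose sources cover $M$. Let $\mathcal U$ be the disjoint union of all their products and inverses.

**Theorem 2.1** ([TZ, Proposition 3.3, Theorem 3.10, Corollary 4.6]). *For points $u_1,u_2$ of two bisubmersions, the following are equivalent.*

- *Some local smooth map commuting with the maps to $AC(G)$ sends $u_1$ to $u_2$.*
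- *The two points have the same image in $AC(G)$, and so do suitable local bisections through them.*

*This defines an equivalence relation $\sim$. The quotient $H=\mathcal U/\!\sim$ is a groupoid under the product and inverse of bisubmersions, and it is independent of the choices.*

The groupoid $H$ carries the quotient topology, and $\natural\colon\mathcal U\to H$ denotes the projection. The **leaves** are those of the singular foliation $\rho(\mathcal B)$. They are initial submanifolds of $M$.

### 2.2 Charts

**Definition 2.2.** A **plot** is a map from a manifold to $H$ which is locally of the form $\natural\circ f$ with $f$ smooth. A **chart** is a plot $q\colon U\to H$ with the following lifting property: if $p$ is a plot and $p(z)=q(u)$, then $p=q\circ f$ near $z$ for a smooth map $f$ with $f(z)=u$. A **morphism** of charts is a smooth map commuting with the maps to $H$.

Products and inverses of plots are plots. A **local bisection** of $H$ is a plot $\mathbf b$, defined on an open subset of $M$, such that $s\mathbf b=\mathrm{id}$ and $t\mathbf b$ is an open embedding. One passes through every arrow.

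**Lemma 2.3.**

(a) *$\mathcal U$ is a chart. So is any bisubmersion all of whose points are equivalent to points of $\mathcal U$. In particular, a path-holonomy bisubmersion is a chart near $(0,x)$, and there $q(0,y)=1_y$.*

(b) *Charts are open maps, and their source and target maps are submersions.*

(c) *Inverses $U^{-1}$ and products $U\times_MV$ of charts are charts. So are left and right translates of charts by local bisections, and composites of charts with submersions.*

*Proof.* Item (a) follows from Theorem 2.1. For its last sentence, note that $(0,y)$ and any representative of $1_y$ lie on bisections mapping to the units of $AC(G)$.

For (b), lift $\natural$ through any given point of the chart.

In (c), only products need an argument. Suppose $p(z)=q_U(u)q_V(v)$. Choose a section $\sigma$ of the source map of $V$ through $v$, and lift the plot $p\cdot(q_V\circ\sigma\circ s\circ p)^{-1}$ to $U$ through $u$. Together with $\sigma\circ s\circ p$, this lifts $p$ to $U\times_MV$. ∎

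By (b), the map $q^{-1}(S)\to S$ is open for every subset $S\subset H$. Likewise, $\mathcal U\times_M\mathcal U\to H\times_MH$ is an open surjection. So multiplication is continuous, and each $H_x^x$ is a second countable topological group.

## 3 Smoothness along the leaves

### 3.1 The Maurer–Cartan form and minimal charts

Define $\omega\colon\ker ds\to t^*A$ on $G^{(n)}$ by
$$\omega(\vec\alpha^{(1)})=\alpha\circ t,\qquad \omega(\vec\alpha^{(j)})=0\quad(j\ge2).$$
Then $dt=\rho\circ\omega$ on $\ker ds$, and $\omega$ is injective when $n=1$. By (1), contractions preserve $\omega$ and restrict to submersions between source fibres. Appending a fixed word on the right also preserves $\omega$.

**Lemma 3.1.** *The associators at a point $y$ form a countable set.*

*Proof.* Fix a finite pattern of contractions and expansions, and consider all chains of words $1_y=w_0,w_1,\dots,w_r\in G$ that follow it. These chains form a second countable manifold. Indeed, a contraction step passes to an open subset, and an expansion step to a fibre product along a submersion.

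By induction, $w_j^*\omega=0$ on this manifold for all $j$. Hence $w_r$ is locally constant and takes countably many values. There are countably many patterns. ∎

**Lemma 3.2.** *Let $c_1,c_2$ be smooth curves of words with constant source. If $c_1(\tau)\approx c_2(\tau)$ for all $\tau$, then $\omega(\dot c_1)=\omega(\dot c_2)$.*

*Proof.* We work at $\tau=0$ and put $y=t(c_i(0))$. For small $\tau$, the word $(c_i(\tau),c_i(0)^{-1})$ contracts from the inside out to an element $g_i(\tau)\in G_y$. We have $g_i(0)=1_y$ and $\dot g_i(0)=\omega(\dot c_i(0))$.

Since $g_1(\tau)\approx g_2(\tau)$, the curve $g_2(\tau)^{-1}g_1(\tau)$ consists of associators at $y$. It is constant by Lemma 3.1. By $3$-associativity, $g_1=g_2$ near $0$. ∎

Pulling back along local lifts to $\mathcal U$, we thus obtain a well-defined map $\omega\colon\ker ds\to t^*A$ on every chart. It is preserved by morphisms and by right translations. We now refine it so that it takes values in the fibres of $\mathcal B$.

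**Lemma 3.3.** *Let $X$ be a section of $\ker ds$ near a point $u$ of a chart. Then $\omega(X)=\sum c_i\,(\alpha_i\circ t)$ near $u$, with $c_i$ smooth and $\alpha_i\in\mathcal B$. The formula*
$$\theta_u(X_u)=\sum c_i(u)[\alpha_i]$$
*defines a linear map $\theta_u\colon\ker d_us\to\mathcal B_{t(u)}$. It is preserved by morphisms and right translations.*

*Proof.* On $\mathcal U$, such an expression exists by the definition of a bisubmersion.

Let $f\colon U\to V$ be a morphism and $(Y_k)$ a local frame of $\ker ds$ on $V$. Writing $df(X)=\sum b_k(Y_k\circ f)$ gives $\omega(X)=\sum b_k\,\omega(Y_k)\circ f$. This provides the expression on every chart, and it also proves invariance under morphisms once $\theta$ is well defined.

If $\sum c_i(\alpha_i\circ t)=0$, restrict to a section $\sigma$ of $t$ through $u$. We get $\sum(c_i\circ\sigma)\alpha_i=0$ near $t(u)$, so $\sum c_i(u)[\alpha_i]=0$. Hence $\theta$ is well defined. It depends only on $X_u$, since $\theta_u(cX)=c(u)\theta_u(X)$. Right translations change neither $t$ nor $\omega$. ∎

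A chart is **minimal over $x$** if its dimension is $\dim M+\dim\mathcal B_x$.

**Lemma 3.4.**

(a) *Each $\theta_u$ is surjective, and $\dim\mathcal B_y$ is constant along the orbits of $H$.*

(b) *Each $h\in H_x$ lies in the image of a chart minimal over $x$.*

(c) *Let $f\colon V\to U$ be a morphism, with $U$ minimal over $x$. Then $f$ is a submersion at every point of $V_x$. If another morphism agrees with $f$ at $v\in V_x$, then the two agree near $v$ in $V_x$.*

(d) *If $q_U(u)=q_V(v)$, there is a chart $W$ with submersive morphisms to $U$ and $V$ which send one point to $u$ and to $v$.*

*Proof.* Take the path-holonomy chart of sections $\alpha_1,\dots,\alpha_d$ inducing a basis of $\mathcal B_y$. Along $\lambda=0$ we have $\omega(\partial_{\lambda_i})=\alpha_i$, so $\theta$ is bijective at $(0,y)$. By right translation, every $h$ with $t(h)=y$ has a chart on which $\theta$ is bijective at a point over $h$.

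This chart maps locally to any other chart through $h$, so $\theta$ is always surjective. Therefore the least dimension of a chart through $h$ is $\dim M+\dim\mathcal B_{t(h)}$. Applying this to $h^{-1}$ proves (a) and (b).

In (c), $\theta$ is bijective along $U_x$. So $df$ maps $\ker ds$ onto $\ker ds$, and $f$ is a submersion at $v$. Choose $\alpha_i$ inducing a basis of $\mathcal B_{t(v)}$. By (a), they induce a basis at nearby points of the orbit. The components of $\theta$ in this basis are smooth $1$-forms on $V_x$, and they form a coframe on $U_x$. Two maps with the same pullback of a coframe solve the same differential equation along every curve, which gives uniqueness.

For (d), map $U$ and $V$ locally to a minimal chart and take the fibre product. ∎

### 3.2 The isotropy groups

For every chart, $t$ maps $U_x$ submersively to the leaf $L$ through $x$, because $\theta$ is surjective and $dt=\rho\circ\omega$. So the orbits of $H$ are open in the leaves, and hence equal to them.

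For $\alpha\in\mathcal B$, let $X^\alpha$ denote a lift of $\vec\alpha^{(1)}$ to a bisubmersion. Then
$$\theta(X^\alpha)=[\alpha],\qquad \theta([X^\alpha,X^\beta])=\big[[\alpha,\beta]\big].\tag{2}$$

Fix a path-holonomy chart $U$ that is minimal over $x$. Put $e=(0,x)$ and $Z=U_x^x$. Then $Z$ is a submanifold, and $\theta$ identifies $T_eZ$ with $\mathfrak g_x=\ker(\mathcal B_x\to T_xM)$.

**Proposition 3.5.** *A neighbourhood of $e$ in $Z$ is identified with a neighbourhood of the identity in $K_x$, in such a way that $q|_Z$ extends to a continuous open homomorphism $\varepsilon\colon K_x\to H_x^x$. The kernel $\Gamma_x$ of $\varepsilon$ is central.*

*Proof.* Lift the product to a morphism $m\colon U\times_MU\to U$ defined near $(e,e)$, with $m(e,e)=e$. Write $u\cdot z=m(u,z)$.

The maps $u\mapsto m(u,(0,s(u)))$ and $u\mapsto m((0,t(u)),u)$ are morphisms fixing $e$. The two bracketings of a triple product are morphisms agreeing at $(e,e,e)$. By Lemma 3.4(c),
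$$u\cdot e=u,\qquad e\cdot z=z,\qquad (u\cdot z)\cdot z'=u\cdot(z\cdot z')$$
for $u\in U_x$ and $z,z'\in Z$ near $e$. So $Z$ is a local Lie group near $e$.

The map $u\mapsto u\cdot z$ is the restriction of a morphism from a right translate of $U$ to $U$, so it preserves $\theta$. Hence the $X^\alpha$ with $\rho(\alpha)_x=0$ restrict to the right-invariant vector fields of $Z$. By (2), the Lie algebra of $Z$ is $\mathfrak g_x$.

Since $K_x$ is simply connected, the local homomorphism $q|_Z$ extends to a homomorphism $\varepsilon$. It is continuous and open because $q|_Z$ is.

For centrality, let $\mathbf b$ be a local bisection through a point of $H_x^x$. Conjugating $q$ by $\mathbf b$ gives a chart, which lifts to a map $c_{\mathbf b}$ into $U$ fixing $e$. By Lemma 3.4(c), the germ of $c_{\mathbf b}|_Z$ is unique, and it is multiplicative in $\mathbf b$. If $\mathbf b$ lifts to $U$ through a point $z\in Z$ near $e$, then $c_{\mathbf b}$ can be written using $m$, and $c_{\mathbf b}|_Z$ is conjugation by $z$.

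Now write $\gamma\in\Gamma_x$ as a product $z_1\cdots z_n$ of such points, and choose corresponding bisections $\mathbf b_j$. The bisection $\mathbf b_1\cdots\mathbf b_n$ passes through $1_x$, so it lifts through $e$. Thus conjugation by $\gamma$ is trivial near $e$, and $\gamma$ is central. ∎

In particular, $\varepsilon(K_x)\cong K_x/\Gamma_x$ is the identity component of $H_x^x$. The closure $\overline{\Gamma_x}$ is a central Lie subgroup of $K_x$. We denote its Lie algebra by $\mathfrak n_x$.

### 3.3 The quotient groupoid

For a chart $U$ and a leaf $L$, put $U_L=U\times_ML$. A quotient groupoid $H'$ of $H$ is **smooth along $L$** if $H'_L$ has a Lie groupoid structure for which all the maps $U_L\to H'_L$ are submersions. Such a structure is unique. We call $H'$ **longitudinally smooth** if it is smooth along every leaf. We write $\bar q$ for the composite of a chart with $H\to\bar H$.

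**Theorem 3.6.** *Let $L$ be a leaf and $x\in L$.*

(a) *$\bar H$ is a topological groupoid and is smooth along $L$. The Lie groupoid $\bar H_L$ is Hausdorff and transitive, with Lie algebroid $\mathcal B_L/\mathfrak n_L$.*

(b) *Let $H'$ be a groupoid whose isotropy groups are Lie groups. Every morphism $H\to H'$ that is continuous on isotropy groups factors through $\bar H$.*

(c) *$H$ is smooth along $L$ if and only if $\Gamma_x$ is closed. In that case, $H_L$ integrates $\mathcal B_L$ if and only if $\Gamma_x$ is discrete.*

*Proof.* The sets $H_x^y$ are closed in $H$, and translations are homeomorphisms between them. So $h$ and $h'$ are indistinguishable if and only if they have the same source $x$, the same target, and
$$h^{-1}h'\in N_x:=\overline{\{1_x\}}=\varepsilon(\overline{\Gamma_x}).$$
The groups $N_x$ form a normal subgroupoid $N$, and $\bar H=H/N$. The projection is open, so $\bar H$ is a topological groupoid. Item (b) follows, since a continuous homomorphism to a Lie group kills $N_x$.

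The group $\bar H_x^x$ is second countable and has the open subgroup $K_x/\overline{\Gamma_x}$. It is therefore a Lie group. A plot with values in $H_x^x$ is locally a translate of a plot lifting to $Z$, so it projects to a smooth map into $\bar H_x^x$.

Cover $L$ by open sets $O_i$ carrying plots $\sigma_i\colon O_i\to H_x$ with $t\sigma_i=\mathrm{id}$. The transition functions $\sigma_i^{-1}\sigma_j$ are smooth with values in $\bar H_x^x$. So the injections
$$O_i\times\bar H_x^x\times O_j\to\bar H_L,\qquad(y,k,y')\mapsto\sigma_i(y)\,k\,\sigma_j(y')^{-1}$$
make $\bar H_L$ the gauge groupoid of a principal bundle. In particular, it is Hausdorff and transitive.

For any chart $V$, the map $V_L\to\bar H_L$ is smooth, since $v\mapsto\sigma_i(t(v))^{-1}q(v)\sigma_j(s(v))$ is a plot into $H_x^x$. To see that it is a submersion at $v$, write $q(v)=\sigma_i(y_0)h\sigma_j(y_0')^{-1}$. The plot
$$(y,k,y')\mapsto\sigma_i(y)\,h\,\varepsilon(k)\,\sigma_j(y')^{-1},\qquad k\in K_x,$$
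projects to a submersion into $\bar H_L$, and it lifts locally to $V$ through $v$. This proves the claim.

To find the Lie algebroid, take a minimal path-holonomy chart at $y\in L$. Put $p_y=d_e\bar q\circ\theta_e^{-1}$, a map from $\mathcal B_y$ to the fibre at $y$ of the Lie algebroid of $\bar H_L$. It is surjective. Its kernel lies in $\mathfrak g_y$, where $p_y$ is the derivative of $K_y\to K_y/\overline{\Gamma_y}$. So the kernel is $\mathfrak n_y$.

By the invariance of $\theta$, every chart satisfies
$$d_v\bar q=dR_{\bar q(v)}\circ p_{t(v)}\circ\theta_v\quad\text{on }\ker d_vs.$$
Hence $X^\alpha$ projects to the right-invariant vector field of the section $y\mapsto p_y[\alpha]$. By (2), $p$ is a smooth morphism of Lie algebroids. This proves (a).

If $\Gamma_x$ is closed, then $N$ is trivial over $L$ and $H_L=\bar H_L$. Conversely, if $H$ is smooth along $L$, then $H_x^x$ is a manifold in its quotient topology, so $\Gamma_x$ is closed. A closed $\Gamma_x$ is discrete exactly when $\mathfrak n_x=0$. ∎

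The next statement recovers the integrable case. Its proof is Debord's period argument [Deb].

**Proposition 3.7.** *If the only associators in some neighbourhood of $1_x$ in $G$ are units, then $\Gamma_x$ is discrete. In particular, $\bar H=H$ when $AC(G)$ is a Lie groupoid.*

*Proof.* Let $z\in Z$ be close to $e$, with $q(z)=1_x$. The unit section lifts through $z$ to a map $y\mapsto(\lambda(y),y)$. Then $\varphi(\lambda(y),y)$ is an associator near $1_x$, so it equals $1_y$.

For fixed $y$ near $x$, the integral curve $c$ of $\sum\lambda_i(y)\vec\alpha_i$ through $1_y$ therefore has period $1$. It stays in a fixed coordinate ball, where this vector field has Lipschitz constant at most $1/2$ if $z$ is close enough to $e$. Gronwall's inequality gives
$$|\dot c(\tau)-\dot c(0)|\le(\exp(1/2)-1)\,|\dot c(0)|.$$
Since $\int_0^1\dot c=0$, we get $\dot c(0)=0$. Thus $\sum\lambda_i\alpha_i=0$ near $x$. The $[\alpha_i]$ form a basis of $\mathcal B_x$, so $z=e$.

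If $AC(G)$ is a Lie groupoid, then $G\to AC(G)$ is a local diffeomorphism [FM, Theorem 4.10], so the hypothesis holds at every $x$. ∎

We shall need the following local model of $H_x\to\bar H_x$.

**Lemma 3.8.** *For each $h\in H_x$ there are a chart $V$ minimal over $x$ and an open subset $S\times B\subset V_x$ whose image contains $h$. Here $S$ is a manifold, $B$ is a ball about $0$ in a vector space $\mathfrak n$, and the following hold.*

(a) *On $S\times B$, the map $\bar q$ is the projection to $S$ followed by an open embedding $S\to\bar H_x$.*

(b) *There is a dense subgroup $\Lambda\subset\mathfrak n$ with this property: for each $\gamma\in\Lambda\cap B$, some morphism to $V$ defined near $S\times B$ sends $(\sigma,z)$ to $(\sigma,z+\gamma)$ whenever $z+\gamma\in B$.*

We call $S\times B$ a **box**.

*Proof.* By right translation, we may assume that $h=1_x$ and use the chart $U$ of §3.2. Take $\mathfrak n=\mathfrak n_x$ and $\Lambda=\{z\in\mathfrak n\mid\exp z\in\Gamma_x\}$. The exponential map of $\mathfrak n$ is a covering homomorphism onto an open subgroup of $\overline{\Gamma_x}$. Hence $\Lambda$ is a dense subgroup.

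Let $S\subset U_x$ be a small submanifold through $e$ whose tangent space is complementary to $\mathfrak n$. For small $B$, the map $(\sigma,z)\mapsto\sigma\cdot\exp z$ is an open embedding, and (a) holds.

For $\gamma\in\Lambda\cap B$, lift the unit section to a map $\mathbf c$ into $U$ with $\mathbf c(x)=\exp\gamma$. The morphism $u\mapsto m(u,\mathbf c(s(u)))$ satisfies (b). ∎

## 4 The $C^*$-algebras

### 4.1 The $*$-algebra in charts

Fix a positive smooth density $dx$ on $M$. On any chart $U$, it identifies the half-densities of $\ker ds\oplus\ker dt$ with the densities of $U$. Let $\Omega(U)$ be the space of compactly supported smooth complex densities. A submersion $p$ has a pushforward $p_!$.

Each $f\in\Omega(U)$ disintegrates as $f=\int f_x\,dx=\int f^y\,dy$, with $f_x$ a density on $U_x$ and $f^y$ a density on $U^y$. Put
$$\|f\|_s=\sup_x\|f_x\|_1,\qquad\|f\|_t=\sup_y\|f^y\|_1.$$
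Let $f^*\in\Omega(U^{-1})$ be the complex conjugate of $f$. For $g\in\Omega(V)$, let
$$f\otimes g=\int f_x\otimes g^x\,dx\in\Omega(U\times_MV).$$

The $*$-algebra of [TZ, Definition 3.13] is $\mathcal A=\Omega(\mathcal U)/J$, with the operations induced by these two formulas. The ideal $J$ is generated by the elements $p_!\nu$ such that $p'_!\nu=0$, where $p\colon W\to\mathcal U$ and $p'\colon W\to V$ are submersive morphisms of bisubmersions. The following lemma is the analogue for charts of [AS, §4.3].

**Lemma 4.1.** *For every chart $V$ there is a linear map $\Omega(V)\to\mathcal A$, $f\mapsto[f]$. These maps satisfy $[f]^*=[f^*]$, $[f][g]=[f\otimes g]$, and $[p_!f]=[f]$ for submersive morphisms $p$.*

*If $U$ is a surjective chart, then $\Omega(U)\to\mathcal A$ is onto. Its kernel is spanned by the differences $r_{1!}\nu-r_{2!}\nu$, where $r_1,r_2\colon W\to U$ are submersive morphisms and $\nu\in\Omega(W)$.*

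*Proof.* Let $\mathcal A_U$ be the quotient of $\Omega(U)$ by these differences. By Lemma 3.4(d), each chart $V$ admits submersive morphisms $p\colon W\to V$ and $r\colon W\to U$ with $p$ surjective. Choose a smooth family $\kappa$ of probability densities on the fibres of $p$, with $p$ proper on its support. Then $p_!(\kappa\,p^*f)=f$. Send $f$ to the class of $r_!\nu$, for any $\nu$ with $p_!\nu=f$.

Given two choices $(W_i,\nu_i,\kappa_i)$, the density
$$\nu_1\kappa_2+\kappa_1\nu_2-\kappa_1\kappa_2f\quad\text{on }W_1\times_VW_2$$
pushes forward to both $\nu_1$ and $\nu_2$. So the class in $\mathcal A_U$ is independent of the choice. The resulting maps commute with pushforward, and they identify all the spaces $\mathcal A_U$ with each other. The operations $*$ and $\otimes$ also commute with pushforward, so they descend.

It remains to compare $\mathcal A_{\mathcal U}$ with $\mathcal A$. Generators of $J$ vanish in $\mathcal A_{\mathcal U}$, because $p'(W)$ is a chart by Lemma 2.3(a). Conversely, $r_{1!}\nu-r_{2!}\nu$ lies in $J$: use the density $(\nu,-\nu)$ on $W\sqcup W$ and the fold map to $W$. ∎

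By Theorem 3.6, $\bar f_x:=\bar q_!(f_x)$ is a compactly supported smooth density on $\bar H_x$. It is unchanged by pushforward along morphisms, so it depends only on $a=[f]$. We denote it by $\bar a_x$ and put
$$\|\bar a\|_s=\sup_x\|\bar a_x\|_1\le\|f\|_s,\qquad\|\bar a\|_t=\|\overline{a^*}\|_s.$$

### 4.2 Estimates on a chart

A **$*$-representation** is a homomorphism $\pi$ from $\mathcal A$ to the endomorphisms of a pre-Hilbert space, such that $\langle\xi,\pi(a)\eta\rangle=\langle\pi(a^*)\xi,\eta\rangle$. Neither continuity nor boundedness is assumed. We fix such a $\pi$ and a unit vector $\xi$, and write $\pi(f)$ for $\pi([f])$.

**Proposition 4.2.** *The seminorm $\|f\|_\xi=\|\pi(f)\xi\|$ is continuous on the Fréchet space of densities supported in a given compact subset $C_0$ of a chart $U$.*

*Proof.* Put $C=s(C_0)$. Add finitely many components to $U$, and choose a relatively compact open set $U_0\supset C_0$ with $1_x\in q(U_0)$ for all $x\in C$. Let $E$ be the Fréchet space of smooth densities supported in $C_1=\overline{U_0}\cap s^{-1}(C)$.

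For $u\in C_1$, the point $(u,u)\in U^{-1}\times_MU$ maps to $1_{s(u)}\in q(U_0)$. By Lemma 3.4(d), $u$ has a neighbourhood $O$ with a continuous linear map
$$T\colon\Omega(O^{-1}\times_MO)\to\Omega(U_0),\qquad T\nu=r_!(\kappa\,p^*\nu),$$
constructed as in Lemma 4.1. It preserves classes in $\mathcal A$ and does not enlarge the source of the support.

Cover $C_1$ by $k$ such neighbourhoods, with a subordinate partition of unity $(\chi_i)$, and put
$$Q(f)=\sum_iT_i\big((\chi_if)^*\otimes\chi_if\big).$$
Then $Q\colon E\to E$ is continuous, $Q(0)=0$, and
$$\langle\xi,\pi(Qf)\xi\rangle=\sum_i\|\chi_if\|_\xi^2\ge\|f\|_\xi^2/k.\tag{3}$$

Suppose that $\|\cdot\|_\xi$ is discontinuous. Then every neighbourhood of $0$ in $E$ contains some $f$ with $\|f\|_\xi\ge k$. We choose such elements $f_1,f_2,\dots$ inductively. Put
$$v^m_{m+1}=0,\qquad v_n^m=Q(f_n)+Q(v^m_{n+1})\quad(n\le m).$$
If $f_m$ were $0$, then $v_n^m$ would equal $v_n^{m-1}$. So we can choose $f_m$ such that these are within $2^{-m}$ of each other for all $n\le m$, in a complete metric on $E$.

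The limits $v_n=\lim_mv_n^m$ satisfy $v_n=Q(f_n)+Q(v_{n+1})$. Put $r_n=\|v_n\|_\xi/k$. By (3),
$$r_n\ge\langle\xi,\pi(v_n)\xi\rangle/k\ge1+r_{n+1}^2.$$
Hence $r_n\ge1$ and $r_n\ge2r_{n+1}$ for all $n$, which is impossible. ∎

**Proposition 4.3.** *Let $f\in\Omega(U)$, and let $w$ be a positive Borel function on $U$ for which $\|wf\|_s$ and $\|f/w\|_t$ are finite. Then*
$$\|\pi(f)\|^2\le\|wf\|_s\,\|f/w\|_t.$$

*Proof.* For $g\in\Omega(V)$ and $c\in C^\infty(M)$, write $cg=(c\circ t)g$ and $\mu_g(c)=\langle\pi(g)\xi,\pi(cg)\xi\rangle$. For real $c$ we have $(cg)^*\otimes h=g^*\otimes ch$. Taking square roots shows that $\mu_g(c)\ge0$ when $c>0$. So $\mu_g$ is a compactly supported positive measure on $M$, of mass $\|g\|_\xi^2$. Fix densities $g\in\Omega(V)$ and $h$ on two charts.

*Step 1: one bisection.* Let $\mathbf b\subset U$ be a bisection, inducing the local diffeomorphism $\tau$ of $M$. Let $\phi$ be a compactly supported smooth density on $\mathbf b$. Define functions on $M$ by $s_!\phi=\phi_s\,dx$ and $t_!\phi=\phi_t\,dx$.

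Then $\phi\otimes g$ is a density on the chart $\mathbf b\times_MV$, which is a left translate of an open subset of $V$. Changing variables by $\tau$ gives
$$(\phi\otimes g)^*\otimes(\phi\otimes g)=g^*\otimes\big(|\phi_s|\,|\phi_t\circ\tau|\,g\big).$$
Let $v>0$ be a smooth function on $M$. Apply Cauchy–Schwarz to $v^{1/2}h$ and $v^{-1/2}(\phi\otimes g)$:
$$|\langle\pi(h)\xi,\pi(\phi\otimes g)\xi\rangle|^2\le\mu_h(v)\;\mu_g\big(|\phi_s|\cdot(|\phi_t|/v)\circ\tau\big).$$
By dominated convergence, this also holds for Borel functions $v$ bounded above and away from zero. Take $v=\min\{(|\phi|/w)_t,n\}+1/n$ and let $n\to\infty$. Whenever the two factors on the right are finite, we get
$$|\langle\pi(h)\xi,\pi(\phi\otimes g)\xi\rangle|^2\le\mu_h\big((|\phi|/w)_t\big)\;\mu_g\big((w|\phi|)_s\big).\tag{4}$$

*Step 2: integration over bisections.* The subspaces $\ker ds$ and $\ker dt$ have a common complement. So $U$ is covered by open sets carrying a submersion $\ell$ to a Euclidean space whose fibres $\mathbf b_\lambda$ are bisections. Suppose that $f$ is supported in one of them, and write $f=\int\phi_\lambda\,d\lambda$. We claim that
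$$\langle\pi(h)\xi,\pi(f\otimes g)\xi\rangle=\int\langle\pi(h)\xi,\pi(\phi_\lambda\otimes g)\xi\rangle\,d\lambda.\tag{5}$$

Near any point of $U\times_MV$, choose a morphism $r$ to a chart $W$ minimal over the source of that point. By Lemma 3.4(c), applied to the chart $\mathbf b_\lambda\times_MV$, the map $(\ell,r)$ is a submersion nearby. After a partition of unity on $U\times_MV$, we may therefore push both sides of (5) to $W$. There the integrand comes from a smooth, compactly supported family in $\Omega(W)$. So (5) follows from Proposition 4.2.

*Step 3: conclusion.* Split a general $f$ by a nonnegative partition of unity. Apply (5), (4), and Cauchy–Schwarz to the sum of integrals. With $c_0^2=\|wf\|_s\|f/w\|_t$, we get
$$|\langle\pi(h)\xi,\pi(f)\pi(g)\xi\rangle|\le c_0\,\|h\|_\xi\|g\|_\xi.$$
Taking $g=f^*$ and $h=f\otimes f^*$ gives $\|\pi(f)\pi(f^*)\xi\|\le c_0\|\pi(f^*)\xi\|$. Hence
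$$\|\pi(f^*)\xi\|^2=\langle\xi,\pi(f)\pi(f^*)\xi\rangle\le c_0\|\pi(f^*)\xi\|.$$
Since $\xi$ was an arbitrary unit vector, $\|\pi(f)\|=\|\pi(f^*)\|\le c_0$. ∎

These two proofs apply unchanged to the smooth convolution algebra of a Hausdorff Lie groupoid, with submersions in the role of charts. The enveloping $C^*$-algebra of that algebra is therefore the usual full $C^*$-algebra of the groupoid.

### 4.3 Averaging along the indistinguishable directions

The norms in Proposition 4.3 ignore the cancellation that occurs on pushing forward to $\bar H$. We now show that this cancellation can be realized approximately within $\mathcal A$.

A **rearrangement** of $f\in\Omega(U)$ is a density
$$f'=\sum_jp_{j!}(\chi_jf)$$
on some chart. Here $(\chi_j)$ is a finite nonnegative smooth partition of unity on $\operatorname{supp}f$, and $p_j$ is a submersive morphism defined near $\operatorname{supp}\chi_jf$.

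A rearrangement has the same class as $f$. It increases none of the numbers $\|f_x\|_1$ and $\|f^y\|_1$. A rearrangement of $f'$ is again a rearrangement of $f$.

**Lemma 4.4.** *For $f\in\Omega(U)$, $x\in M$ and $\epsilon>0$, some rearrangement $f'$ satisfies*
$$\|f'_x\|_1\le\|\bar f_x\|_1+\epsilon.$$

*Proof.* It suffices to specify the partitions of unity along the source fibre over $x$. They extend to the chart by a tubular neighbourhood and a cutoff. The leftover piece vanishes on that fibre, and we leave it in place. The morphisms below have targets minimal over $x$, so they are submersions near that fibre.

*Step 1: reduction to a box.* Choose finitely many $\psi_k\ge0$ on $\bar H_x$, with sum $1$ on $\bar q(\operatorname{supp}f_x)$, each compactly supported in the image of a box $S_k\times B_k\subset(V_k)_x$.

The set $q(S_k\times B_k)$ is open in $H_x$, so it is a union of fibres of $H_x\to\bar H_x$. Thus every point of $\operatorname{supp}(\psi_k\circ\bar q)f_x$ is sent into the box by some local morphism to $V_k$. A further partition of unity moves this whole piece into the box.

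The $k$-th piece pushes forward to $\psi_k\bar f_x$, and $\sum_k\|\psi_k\bar f_x\|_1=\|\bar f_x\|_1$. So we may assume that $f_x=F(\sigma,z)\,d\sigma\,dz$ is compactly supported in one box. By Lemma 3.8(a),
$$\|\bar f_x\|_1=\int_S\Big|\int_BF(\sigma,z)\,dz\Big|\,d\sigma.$$
If $\mathfrak n=0$, we are done.

*Step 2: averaging.* Since $\Lambda$ is dense, it contains a basis $(\gamma_i)$ of $\mathfrak n$ made of arbitrarily short vectors. Let $\Lambda_0$ be the lattice they span, and let $v_0$ be its covolume. Choose a smooth $\chi\ge0$, supported in $\{\sum c_i\gamma_i\mid|c_i|\le1\}$, with
$$\sum_{\gamma\in\Lambda_0}\chi(z-\gamma)=1.$$
Then $\int\chi=v_0$.

Cut $f_x$ by the functions $\chi(z-\gamma)$, and translate the piece with index $\gamma$ by $-\gamma$. For a short enough basis, Lemma 3.8(b) shows that this is a rearrangement. It replaces $F$ by
$$F'(\sigma,z)=\frac{\chi(z)}{v_0}\cdot v_0\sum_{\gamma\in\Lambda_0}F(\sigma,z+\gamma).$$
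The first factor is a probability density. The second is a Riemann sum, which converges uniformly to $\int F(\sigma,z')\,dz'$ as the basis shrinks. Hence $\|F'\|_1\to\|\bar f_x\|_1$. ∎

**Theorem 4.5.** *Every $*$-representation satisfies $\|\pi(a)\|^2\le\|\bar a\|_s\|\bar a\|_t$ for all $a\in\mathcal A$.*

*Proof.* Let $a=[f]$ and $\epsilon>0$. For any density $f'$, the function $y\mapsto\|f'_y\|_1$ is continuous. By Lemma 4.4, each $x$ therefore has a neighbourhood and a rearrangement $f'$ with $\|f'_y\|_1\le\|\bar a\|_s+\epsilon$ on that neighbourhood.

Cover $s(\operatorname{supp}f)$ by finitely many of these neighbourhoods, with rearrangements $f'_k$ and a subordinate partition of unity $(\psi_k)$. Then
$$f''=\sum_k(\psi_k\circ s)f'_k$$
is a rearrangement of $f$ with $\|f''\|_s\le\|\bar a\|_s+\epsilon$.

Repeat this with the roles of $s$ and $t$ exchanged, starting from $f''$. Rearrangement does not increase $\|\cdot\|_s$, so we obtain one representative satisfying both bounds. Apply Proposition 4.3 with $w=1$ and let $\epsilon\to0$. ∎

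### 4.4 The two completions

Let $L$ be a leaf and $a=[f]$. Regard $f$ as a half-density on $\ker ds\oplus\ker dt$. Restrict it to $U_L$ and integrate along the fibres of $U_L\to\bar H_L$. This gives a smooth half-density $a_L$ on the Lie groupoid $\bar H_L$, which depends only on $a$. Both $s$ and $t$ are proper on its support, as maps to $L$.

By Fubini's theorem, $a\mapsto a_L$ is a $*$-homomorphism for convolution. For $x\in L$, left convolution by $a_L$ thus defines a $*$-representation $\pi_x$ on the compactly supported smooth half-densities of $\bar H_x$. By Theorem 4.5, it extends to $L^2(\bar H_x)$. We call it the **regular representation** at $x$.

**Theorem 4.6.** *The formulas*
$$\|a\|=\sup_\pi\|\pi(a)\|,\qquad \|a\|_r=\sup_x\|\pi_x(a)\|$$
*define finite $C^*$-seminorms on $\mathcal A$, and*
$$\|a\|=0\iff\|a\|_r=0\iff\bar a_x=0\text{ for all }x\in M.$$

Their Hausdorff completions are the **full** and **reduced $C^*$-algebras**, denoted $C^*(\mathcal B,G)$ and $C_r^*(\mathcal B,G)$.

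*Proof.* Theorem 4.5 gives finiteness, and shows that $\bar a=0$ implies $\|a\|=0$. Clearly $\|a\|_r\le\|a\|$.

For $x\in L$, the operator $\pi_x(a)$ has Schwartz kernel $a_L(hk^{-1})$, with $h,k\in\bar H_x$. Since $\bar H_L$ is transitive, $\pi_x(a)=0$ if and only if $a_L=0$. It remains to compare $a_L$ with $\bar a_x$.

A positive density on $L$ converts the half-density $f|_{U_x}$ into a density $\delta_Uf_x$, where $\delta_U$ is a positive smooth function on $U_x$ independent of $f$. This conversion commutes with fibre integration, as does the one given by $dx$. Hence $\delta_U=\delta_V\circ p$ for every submersive morphism $p\colon U\to V$.

By Lemma 3.4(d), the functions $\delta_U$ come from a continuous function $\delta$ on $H_x$. Being continuous, $\delta$ descends to $\bar H_x$. So $a_L$ restricts to $\delta\,\bar a_x$ on $\bar H_x$. Thus $a_L=0$ if and only if $\bar a_x=0$ for all $x\in L$. ∎

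**Remark 4.7.** Suppose that $AC(G)$ is a Lie groupoid. Then $\bar H=H$ is the groupoid of [Zam], by Proposition 3.7 and [TZ, Proposition 3.12], and the $\pi_x$ are its usual regular representations. The full algebra of [AS, §4.4] is the enveloping $C^*$-algebra of an $L^1$-completion of $\mathcal A$. That completion uses weighted norms of the form appearing in Proposition 4.3, so every $*$-representation extends to it. Hence both of our completions agree with the known ones.

## 5 Morphisms and restrictions

### 5.1 Functoriality

**Proposition 5.1.** *Let $F\colon G_1\to G_2$ be a morphism of local Lie groupoids covering the identity, and let $\mathcal B_2=F_*(\mathcal B_1)$. Then $F$ induces, compatibly with composition:*

- *a continuous open surjection $\bar H_1\to\bar H_2$, which is a submersion of Lie groupoids over each leaf;*
- *a surjective $*$-homomorphism $C^*(\mathcal B_1,G_1)\to C^*(\mathcal B_2,G_2)$.*

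*Proof.* By [TZ, Proposition 4.7] and its proof, there is a morphism $\Xi\colon H_1\to H_2$ such that both groupoids are quotients of the same $\mathcal U$, with $\natural_2=\Xi\circ\natural_1$. So $\Xi$ is continuous, open and surjective, and it passes to the Kolmogorov quotients. It is a submersion over each leaf because both maps from $\mathcal U_L$ are.

By Lemma 4.1, the identity of $\Omega(\mathcal U)$ induces a surjective $*$-homomorphism $\mathcal A_1\to\mathcal A_2$. It extends to a surjection of enveloping $C^*$-algebras. ∎

### 5.2 Closed unions of leaves

Let $Y\subset M$ be a closed union of leaves. Put
$$\mathcal J_Y=\{a\in\mathcal A\mid\bar a_x=0\text{ for all }x\in Y\}.$$
This is a $*$-ideal, since it is the common kernel of the $\pi_x$ with $x\in Y$. Let $I_Y\subset C^*(\mathcal B,G)$ be the closure of the set of classes of densities that vanish near $s^{-1}(Y)$.

**Proposition 5.2.** *$I_Y$ is the closure of $\mathcal J_Y$. Hence $C^*(\mathcal B,G)/I_Y$ is the enveloping $C^*$-algebra of $\mathcal A/\mathcal J_Y$. For a closed embedded leaf $L$, there is an exact sequence*
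$$0\to I_L\to C^*(\mathcal B,G)\to C^*(\bar H_L)\to0.$$

*Proof.* One inclusion is clear. For the other, let $a=[f]\in\mathcal J_Y$. By Lemma 4.4, the function $x\mapsto\|\bar a_x\|_1$ is an infimum of continuous functions. So the set where it is less than $\epsilon$ is an open neighbourhood of $Y$.

Choose a smooth $\psi\colon M\to[0,1]$ supported in this set and equal to $1$ near $Y$. Then $[(1-\psi\circ s)f]\in I_Y$, while Theorem 4.5 gives
$$\|[(\psi\circ s)f]\|^2\le\epsilon\,\|\bar a\|_t.$$
Thus $a\in I_Y$. For a closed embedded leaf, $a\mapsto a_L$ identifies $\mathcal A/\mathcal J_L$ with the smooth convolution algebra of $\bar H_L$. ∎

### 5.3 The analytic index

Write $C^*(G)=C^*(\Gamma_c(A),G)$. We follow Connes' tangent groupoid construction [Con], extended to Lie groupoids in [MP]. Let $\tilde G=G\times\mathbb R$ over $M\times\mathbb R$, with coordinate $\hbar$ on $\mathbb R$, and let $\tilde{\mathcal B}=\hbar\,\Gamma_c(A\times\mathbb R)$.

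**Theorem 5.3.** *For every local Lie groupoid $G$, there is an exact sequence*
$$0\to C_0(\mathbb R\setminus\{0\})\otimes C^*(G)\to C^*(\tilde{\mathcal B},\tilde G)\to C_0(A^*)\to0.$$

The component of its boundary map over $\hbar>0$ is the **analytic index** $K^0(A^*)\to K_0(C^*(G))$.

*Proof.* Write $\tilde H$ and $\tilde{\mathcal A}$ for the holonomy groupoid and $*$-algebra of $(\tilde{\mathcal B},\tilde G)$. We apply Proposition 5.2 to $Y=M\times\{0\}$.

*The quotient.* Near $\hbar=0$, use the generators $\hbar\alpha_i$, where $(\alpha_i)$ is a local frame of $A$. Choose the path-holonomy bisubmersions with convex source fibres. Each point of $Y$ is then a leaf with connected isotropy group.

Let $u\in\mathcal U$ have source $(y,0)$, and choose a curve through $u$ with source $(y,\hbar)$. Its image is a curve of words in $G$ with source $y$, starting at a word of units. Let $\sigma(u)\in A_y$ be the value of $\omega$ on its initial velocity.

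This is independent of the curve, since $d\varphi$ kills $\ker ds$ at $\hbar=0$. By Lemma 3.2, it depends only on $\natural(u)$. It is additive, because the derivative of multiplication at a unit adds the $A$-components. Finally,
$$\sigma(\lambda,y,0)=\sum\lambda_i\alpha_i(y).$$

Thus $\sigma\circ\varepsilon\colon K_{(y,0)}\to A_y$ is a covering homomorphism, hence an isomorphism. So $\sigma$ identifies $\tilde H|_Y$ with the bundle of abelian groups $A$, and charts restrict to submersions into $A$. Therefore $\tilde{\mathcal A}/\mathcal J_Y$ is the fibrewise convolution algebra of $A$. Its enveloping $C^*$-algebra is $C_0(A^*)$.

*The ideal.* Over $\hbar\ne0$, the module $\tilde{\mathcal B}$ consists of all sections. By [TZ, Example 5.1], there $\tilde H=AC(G)\times(\mathbb R\setminus\{0\})$, with product charts. For $\hbar\neq0$, Proposition 5.2 then identifies the quotient of $C^*(\tilde{\mathcal B},\tilde G)$ by $I_{M\times\{\hbar\}}$ with $C^*(G)$.

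By Theorem 4.5, bounded smooth functions of $\hbar$ act as central multipliers, with norm at most their supremum. So every irreducible representation factors through the quotient by some $I_{M\times\{\hbar\}}$.

Let $a$ be the class of a density supported in $\hbar\ne0$. It follows that $\|a\|=\sup_\hbar\|a_\hbar\|$. The map $\hbar\mapsto a_\hbar\in C^*(G)$ is continuous by Proposition 4.3, and such maps are dense in $C_0(\mathbb R\setminus\{0\},C^*(G))$. This identifies $I_Y$. ∎

## 6 Examples

We use a common generalization of [TZ, Examples 2.12 and 2.13]. Fix a manifold $T$ and functions $\phi_1,\dots,\phi_k\in C^\infty(T)$. Over $M=(S^2)^k\times T$, let $G$ consist of the tuples $(y,x,a,b)$ with $x,y\in(S^2)^k$, $y_i\ne-x_i$, $a\in T$ and $b\in\mathbb R$. The product is
$$(z,y,a,b)(y,x,a,b')=\Big(z,x,a,\;b+b'+\sum_i\phi_i(a)\operatorname{Area}(z_i,y_i,x_i)\Big).$$
Here Area is the signed area of the geodesic triangle, the sphere having total area $1$. The product is defined when $z_i\ne-x_i$ and all these areas have absolute value less than $1/4$. It is $3$-associative, because the signed areas of the four faces of a tetrahedron sum to an integer.

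The associators at $(x,a)$ are the elements $(x,x,a,b)$ with
$$b\in\Lambda_a:=\sum_i\phi_i(a)\mathbb Z.$$
Indeed, moving a constant loop across a fine triangulation of the $i$-th sphere produces $\pm\phi_i(a)$. Conversely, for a closed word, add up its $b$-coordinates and the areas of its $k$ polygons, weighted by the $\phi_i(a)$. Modulo $\Lambda_a$, this sum is unchanged by contractions.

For $\psi\in C^\infty(T)$, let $\mathcal B_\psi$ be generated by $\psi\,\partial_b$. By [TZ, Propositions 4.10 and 4.11], $M\times\mathbb R$ is a surjective chart of its holonomy groupoid. When the germ of $\psi$ at $a$ is nonzero, we have $K_{(x,a)}=\mathbb R$, and those propositions give
$$\Gamma_{(x,a)}=\{g(x,a)\mid g\text{ smooth near }(x,a),\ g(x',a')\psi(a')\in\Lambda_{a'}\text{ for all }(x',a')\}.\tag{6}$$

**Example 6.1** (The Almeida–Molino algebroid). Let $T$ be a point and $(\phi_1,\phi_2)=(1,\lambda)$, with $\lambda$ irrational. Then $\Lambda=\mathbb Z+\lambda\mathbb Z$ is dense in $\mathbb R$.

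For $\mathcal B=\Gamma_c(A)$, the isotropy groups of $H=AC(G)$ are $\mathbb R/\Lambda$. So $\bar H=M\times M$, and by Proposition 5.2, $C^*(G)$ is the algebra of compact operators on $L^2(M)$.

For $\mathcal B=\mathcal B_1$, we get $H=M\times\mathbb R/\Lambda$, $\bar H=M$ and $C^*(\mathcal B,G)=C(M)$. Two morphisms into the chart $M\times\mathbb R$ differ by a locally constant element of $\Lambda$. So Lemma 4.1 gives
$$\mathcal A=C^\infty(M\times\mathbb R/\mathbb Z)\,\big/\,\{g(\cdot,b+\lambda)-g(\cdot,b)\},$$
and the map to $C(M)$ is integration over the circle.

This map is injective if and only if every smooth function with zero mean on each circle has the form $g(\cdot,b+\lambda)-g(\cdot,b)$. By Fourier series, this holds exactly when $|e^{2\pi in\lambda}-1|^{-1}$ grows at most polynomially in $n\ne0$. Hence the completion is faithful if and only if $\lambda$ is not a Liouville number. △

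**Example 6.2** (All leaves integrable). Let $k=1$ and $T=\mathbb R$. For $n\ge1$, choose a smooth $\psi_n\ge0$ which is positive exactly on $(4^{-n},2\cdot4^{-n})$, with $\|\psi_n\|_{C^n}\le2^{-n}$. Given numbers $0<\epsilon_n\le1$, put
$$\psi=\sum_n\psi_n,\qquad\phi_1=\sum_n\epsilon_n\psi_n.$$
Every $\Lambda_a$ is cyclic, so $A$ is integrable over each of its leaves. For $\mathcal B=\mathcal B_\psi$, we claim that
$$\Gamma_{(x,0)}=\{r\in\mathbb R\mid\operatorname{dist}(r,\epsilon_n\mathbb Z)=O(4^{-nm})\text{ for every }m\}.$$

For large $n$, a function $g$ as in (6) equals a constant $r_n\in\epsilon_n\mathbb Z$ over the $n$-th interval. All its derivatives therefore vanish at $(x,0)$, and the estimate follows for $r=g(x,0)$.

Conversely, let $r$ satisfy the estimate, and let $r_n\in\epsilon_n\mathbb Z$ be closest to $r$. Choose a smooth $\chi$ supported in $(3/4,3)$ and equal to $1$ on $[1,2]$. Then
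$$g(a)=r+\sum_n(r_n-r)\chi(4^na)$$
is smooth and satisfies (6). This proves the claim. Two choices of $\epsilon_n$ are of interest.

- For $\epsilon_n=2^{-n}$, the estimate forces $r_n$ to be eventually constant, so $\Gamma_{(x,0)}=\mathbb Z[1/2]$. Thus $H$ is not longitudinally smooth, although all the groups of associators are discrete.
- For $\epsilon_n=2^{-n^2}$, we get $\Gamma_{(x,0)}=\mathbb R$. At points with $a\neq0$, the group $\Gamma$ is trivial or equals some $\epsilon_n\mathbb Z$. So $H$ is longitudinally smooth. However, its fibre at $(x,0)$ is a single point, whereas $\mathcal B_{(x,0)}=\mathbb R$.

The two conditions in Theorem 3.6(c) are therefore distinct, and neither follows from leafwise integrability. △
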